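\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Optimal rates of convergence for the number of zeros of random trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the law of the number of zeros, in a fixed interval $J$, of a rescaled random trigonometric polynomial with $m$ i.i.d.\ pairs of coefficients approaches its Gaussian limit. If the coefficients have a moment of order $p\in(2,4]$, the Wasserstein-1 distance is $O(m^{-\min(p/2-1,\nu)})$, where $\nu$ equals $1/2$, $3/4$ or $1$ according as the origin is an endpoint of $J$, is interior to $J$, or lies outside $J$. No regularity of the coefficients is assumed, and the exponent is optimal for every $p$ and $J$. Under Cram\'er's condition one can take $\nu=1$ for every interval. We also compute the leading terms of the error.
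\end{abstract}
\maketitle

\section{Introduction}

The real zeros of random trigonometric polynomials have been counted since the work of Dunnage \cite{Du} on Gaussian coefficients. Much of the later research asks which statistics of the zeros depend on the law of the coefficients. The first order of the mean number of zeros does not \cite{AP,Fl}, while the variance contains a correction involving the fourth moment \cite{BCP,DNN}.

This paper concerns the microscopic scale, that is, the polynomials
\begin{equation}\label{pol}
X_m(t)=\frac1{\sqrt m}\sum_{r=0}^{m-1}\Big[x_r\cos\Big(\frac{\pi rt}m\Big)+y_r\sin\Big(\frac{\pi rt}m\Big)\Big]
\end{equation}
on a fixed interval $J=[a,b]$, where the vectors $(x_r,y_r)$ are i.i.d., centered, with identity covariance. Their number of zeros $N(X_m)$ converges in law to $N(G)$, where $G$ is the stationary Gaussian process with covariance $\sin(\pi t)/(\pi t)$. This was proved by Aza\"{\i}s et al.\ \cite{ADLNP} for smooth densities and by Iksanov, Kabluchko and Marynych \cite{IKM} in general.

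Nguyen and Vu \cite{NV} obtained errors $m^{-c}$, with a very small $c$, for smooth statistics of the zeros. The work closest to ours is that of Coutin and Peralta \cite{CP}. Assuming four moments, they bounded the Fortet--Mourier distance between $N(X_m)$ and $N(G)$ by $C_\theta m^{-\theta}$ for every $\theta<1/24$. They obtained the same bound in the Wasserstein-1 distance for coefficients with a smooth density. Their method was recently extended to nodal lengths in \cite{CP2}. The normal approximation on long intervals, for Gaussian coefficients, is quantified in \cite{HSW}.

We find the optimal rate. With four moments and no other assumption, the Wasserstein-1 distance is at most a constant times
\[
m^{-1/2}\ \text{ if }0\in\{a,b\},\qquad m^{-3/4}\ \text{ if }a<0<b,\qquad m^{-1}\ \text{ if }0\notin J.
\]
Independent random signs attain all three bounds. For the regular coefficients of \cite{CP}, the rate is $m^{-1}$ on every interval. We also settle the whole range of moments $p\in(2,4]$.

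The three exponents have a simple explanation. Since $N(-f)=N(f)$, the usual Edgeworth term of order $m^{-1/2}$ vanishes, which leaves $m^{-1}$. However, $X_m(0)$ may live on a lattice of span of order $m^{-1/2}$. Conditionally on $G(0)=u$, the law of $N(G)$ is singular at $u=0$ when $0\in J$. It has a discontinuity if $0$ is an endpoint. It also has a cusp $|u|^{1/2}$, caused by pairs of zeros merging near the origin. Sampling these singularities on the lattice produces errors $m^{-1/2}$ and $m^{-3/4}$.

The proof replaces $X_m$ by its Taylor polynomial of degree $o(\log m)$. Exchanging the coefficients of indices $r$ and $2r$ leaves $X_m(0)$ unchanged and smooths all the other Taylor coefficients. This allows us to regularize $N$ at a negligible cost. Several tools are borrowed. The estimate of characteristic functions is in the tradition of Hal\'asz \cite{Ha} and of \cite{AP,DNN}. Expansions by iterated Lindeberg replacement go back to G\"otze \cite{Go}. The regularity argument of Lemma \ref{gauss} follows an idea of Fournier and Printems \cite{FP}. Lemma \ref{cond} uses Stein's exchangeable pairs and is a weighted relative of a theorem of Chatterjee \cite{Ch}.

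Section \ref{main} states the results. Section \ref{reg} contains the regularization tools, and Section \ref{rate} splits the error into three terms and estimates them. The upper bounds and expansions are proved in Section \ref{proofs}, and the lower bounds in Section \ref{lower}. Appendix \ref{appA} proves a conditional central limit theorem and Appendix \ref{appB} two deterministic lemmas on $N$.

\section{Framework and main results}\label{main}

\subsection{Random trigonometric polynomials}
Put $\xi_r=(x_r,y_r)$ and $e_s(t)=(\cos\pi st,\sin\pi st)$. With a planar Brownian motion $B=(B^1,B^2)$,
\[
X_m=m^{-1/2}\sum_{r=0}^{m-1}\xi_r\cdot e_{r/m},\qquad G=\int_0^1e_s\cdot dB_s .
\]
We denote by $\gamma_0,\gamma_1,\dots$ standard Gaussian vectors of $\R^2$, independent of each other and of everything else.

\begin{hyp}\label{H1}
The $\xi_r$ are i.i.d., centered, with identity covariance, and $\E|\xi_0|^p\le M$ for some $p\in(2,4]$. We set $\beta=p/2-1$.
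\end{hyp}

Fix $J=[a,b]$ with $a<b$. Let $N(f)$ be the number of zeros of $f$ in $J$, with the convention $N(0)=0$. Let $E$ be the Banach space of real entire functions with finite norm
\[
\|f\|=\sup_{j\ge0}\frac{|\zeta_j(f)|}{1+j},\qquad \zeta_j(f)=\pi^{-j}f^{(j)}(0).
\]

\subsection{Convergence rate in Wasserstein distance}
Let $\mathcal L_1$ be the set of $1$-Lipschitz functions on $\R$. For $F\in\mathcal L_1$ put
\[
\mathcal E_m(F)=\E F(N(X_m))-\E F(N(G)).
\]
The Wasserstein-1 distance is $d_W(m)=\sup_{F\in\mathcal L_1}|\mathcal E_m(F)|$. The Fortet--Mourier distance $d_{FM}(m)\le d_W(m)$ is the same supremum restricted to $|F|\le1$. For integer-valued variables it is equivalent to total variation. Define
\[
\nu(J)=\tfrac12\ \text{ if }0\in\{a,b\},\qquad \nu(J)=\tfrac34\ \text{ if }a<0<b,\qquad \nu(J)=1\ \text{ if }0\notin J.
\]
In the regular case we only need Cram\'er's condition on the cosine coefficients. It holds as soon as $x_0$ has a density.

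\begin{hyp}\label{H2}
$\limsup_{|s|\to\infty}|\E e^{isx_0}|<1$.
\end{hyp}

\begin{theorem}\label{T1}
Under Hypothesis \ref{H1} there is a constant $C=C(J,p,M)$ such that, for all $m\geq1$,
\[
d_W(m)\le C\,m^{-\min(\beta,\nu(J))}.
\]
If Hypothesis \ref{H2} also holds, then $d_W(m)\le C'm^{-\beta}$, where $C'$ depends in addition on the law of $x_0$.
\end{theorem}

The next two theorems identify the error. The function $\Gamma(h)=\E F(N(G+h))$ is smooth on $E$, by Lemma \ref{gauss} below. Writing $\partial_h$ for the derivative in the direction $h$, introduce the constant-coefficient operators
\[
\mathcal D(s)=\E\,\partial^2_{\gamma_0\cdot e_s},\qquad \mathcal K_j(s)=\E\,\partial^j_{\xi_0\cdot e_s}-\E\,\partial^j_{\gamma_0\cdot e_s}\quad(j=3,4),
\]
and the number
\[
\Lambda(F)=\Big[\frac{\mathcal D(0)-\mathcal D(1)}4+\frac1{24}\int_0^1\mathcal K_4(s)\,ds+\frac1{72}\Big(\int_0^1\mathcal K_3(s)\,ds\Big)^2\Big]\Gamma(0).
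\]

\begin{theorem}\label{T2}
Assume Hypothesis \ref{H1} with $p=4$. If $0\notin J$, or if Hypothesis \ref{H2} holds, then $\mathcal E_m(F)=\Lambda(F)/m+o(1/m)$, uniformly in $F\in\mathcal L_1$.
\end{theorem}

Let $G^{[0]}=G$. Let $G^{[1]}$ be $G(t)/t$ conditioned on $G(0)=0$, and $G^{[2]}$ be $G(t)/t^2$ conditioned on $G(0)=G'(0)=0$. Set $\omega=\1_{0\in\{a,b\}}$, $\Delta_i(f)=F(N(f)+i)-F(N(f))$ and
\[
A_1(F)=\tfrac12\,\E\Delta_1(G^{[1]}),\qquad A_2(F)=\sqrt{\tfrac3{2\pi^3}}\;\E\big[|G^{[2]}(0)|^{1/2}\Delta_2(G^{[2]})\big].
\]

\begin{theorem}\label{T3}
Assume Hypothesis \ref{H1} with $p=4$, that $x_0$ and $y_0$ are independent, and that $0\in J$. For every $\kappa>0$, uniformly in $F\in\mathcal L_1$,
\[
\mathcal E_m(F)=\omega A_1(F)\,\PP(X_m(0)=0)-(2-\omega)A_2(F)\big(\E|X_m(0)|^{1/2}-\E|G(0)|^{1/2}\big)+O(m^{-1+\kappa}).
\]
\end{theorem}

Finally, the exponent in Theorem \ref{T1} cannot be improved, even for the weaker distance.

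\begin{theorem}\label{T4}
\textup{(i)} If $x_0,y_0$ are independent uniform signs, then $d_{FM}(m)\ge c\,m^{-\nu(J)}$ for some $c>0$ and all large even $m$.

\textup{(ii)} For $2<p<4$ there are $M,c>0$ such that, for each large $m$, some law satisfying Hypothesis \ref{H1} gives $d_{FM}(m)\ge c\,m^{-\beta}$.
\end{theorem}

\begin{remark}
The constants in \cite{CP} are linear in the fourth moment, whereas we do not track the dependence on $M$. We do not claim that the remainder in Theorem \ref{T3} is optimal.
\end{remark}

\section{Regularization of trigonometric polynomials}\label{reg}

Hypothesis \ref{H1} is in force. We may assume that $m$ is large, because $N(X_m)\le Cm$. We fix $\kappa>0$, small enough in terms of $p$. Constants depend only on $J,p,M,\kappa$, and on the law of $x_0$ when Hypothesis \ref{H2} is used. The symbol $m^{O(\kappa)}$ means $Cm^{A\kappa}$ with an absolute constant $A$, and $O(m^{-\infty})$ means $O(m^{-n})$ for every $n$. We fix $F\in\mathcal L_1$ with $F(0)=0$ and put $\Phi=F\circ N$. All estimates are uniform in $F$.

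\subsection{Taylor coefficients}
Let $J_0$ be a compact interval containing $J$ and $[-1,1]$, and let $T_nf$ be the Taylor polynomial of $f$ of degree $n$ at $0$. For $f\in E$ we have $\|f\|_{C^6(J_0)}\le C\|f\|$ and
\begin{equation}\label{taylor}
f-T_nf=t\rho,\qquad \|\rho\|_{C^1(J_0)}\le C^n\|f\|/n!.
\end{equation}
Choose $d=\lceil\log m/\sqrt{\log\log m}\,\rceil$. For every constant $C$,
\[
C^d=m^{o(1)},\qquad C^d/\sqrt{d!}=O(m^{-\infty}).
\]
We identify a polynomial of degree at most $d$ with $(u,z)=(\zeta_0,(\zeta_1,\dots,\zeta_d))\in\R\times\R^d$. Thus $|\Phi(u,z)|\le d$. On $\R^d$, $|\cdot|$ is the maximum norm. We write $T_dX_m=(U,Y)$ and $T_dG=(G(0),Y_G)$. With $v_j(s)=s^j(\cos\frac{j\pi}2,\sin\frac{j\pi}2)$,
\[
\zeta_j(X_m)=m^{-1/2}\sum_r\xi_r\cdot v_j(r/m),\qquad \zeta_j(G)=\int_0^1v_j\cdot dB.
\]
In particular $U=X_m(0)$ is the first coordinate of $S=m^{-1/2}\sum_r\xi_r$.

The Fuk--Nagaev inequality \cite{Na} states that independent centered variables $\eta_i$ satisfy
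\[
\PP\Big(\Big|\sum\eta_i\Big|\ge x\Big)\le C_px^{-p}\sum\E|\eta_i|^p+2\exp\Big(-c_px^2\Big/\sum\E\eta_i^2\Big).
\]
Applying it to each $\zeta_j(X_m)$ and summing over $j$ gives
\begin{equation}\label{tail}
\PP(\|X_m\|>x)\le C(m^{-\beta}x^{-p}+e^{-cx^2}),\qquad x\ge1.
\end{equation}
Likewise $\PP(\|G^{[i]}\|>x)\le Ce^{-cx^2}$.

For a polynomial $q=\sum_{j\le n}q_js^j$, the expansion in Chebyshev polynomials and Markov's inequality give
\begin{equation}\label{markov}
\max_j|q_j|\le C^n\max_{[1/4,1/2]}|q|,\qquad \max_{[1/4,1/2]}|q'|\le8n^2\max_{[1/4,1/2]}|q|.
\end{equation}
Hence $\|q\|_{L^2[0,1]}\ge C^{-n}\max_j|q_j|$. It follows that $(\zeta_j(G^{[i]}))_{j\le n}$ has covariance at least $C^{-n}\mathrm{Id}$. The same holds, with $n=d$, for $Y_G$ conditioned on $G(0)$ or on $B_1$. For the density $\mathfrak g$ of any of these vectors and any multi-index $\mu$, we deduce
\begin{equation}\label{dens}
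\int|\partial^\mu\mathfrak g|^2/\mathfrak g\le C_{|\mu|}^n.
\end{equation}
Moreover, the conditional density of two coordinates given the others is at most $C^n$.

Let $k$ be an even Schwartz function with $\1_{[-1,1]}\le\hat k\le\1_{[-2,2]}$. Its integral is $1$ and all its other moments vanish. Put
\[
k_\eta=\eta^{-1}k(\cdot/\eta),\qquad \epsilon=m^{-\kappa},\qquad K=k_\epsilon^{\otimes d}.
\]
Convolution with $K$ acts on $z$, and convolution with $k_\eta$ acts on $u$. We have $\|\partial^\mu K\|_{L^1}\le m^{|\mu|\kappa+o(1)}$. For $n=d$, Taylor's formula of arbitrarily high order and \eqref{dens} yield
\begin{equation}\label{repro}
\|\partial^\mu(\mathfrak g*K-\mathfrak g)\|_{L^1}=O(m^{-\infty}).
\end{equation}
In dimension $d+1$ the same is true with $k_\epsilon\otimes K$.

\subsection{Characteristic functions}

\begin{lemma}\label{char}
\textup{(i)} If $m^{\kappa/2}\le|\theta|\le m^{7/5}$, then $\E\big|\E[e^{i\theta\cdot Y}\mid U]\big|\le\exp(-m^{\kappa/2})$.

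\textup{(ii)} There is $c_0>0$ such that $|\E e^{i(\lambda U+\theta\cdot Y)}|\le\exp(-m^{\kappa/2})$ whenever $|\theta|\le m^{7/5}$ and $m^\kappa\le|\lambda|\le c_0\sqrt m$. Under Hypothesis \ref{H2} the upper restriction on $|\lambda|$ can be dropped.
\end{lemma}

\begin{proof}
(i) Let $Q=\sum_{j=1}^d\theta_jv_j$ and $R(s)=Q(2s)-Q(s)=\sum_j(2^j-1)\theta_jv_j(s)$. The pairs $\{r,2r\}$ with $m/4\le r<m/2$ are disjoint. Exchange $\xi_r$ and $\xi_{2r}$ with probability $1/2$, independently for each pair. This preserves the law of the sequence and the value of $U$. Averaging over the exchanges first,
\[
\E\big|\E[e^{i\theta\cdot Y}\mid U]\big|\le\prod_r\E|\cos q(r/m)|\le\exp\Big(-\frac12\E\sum_r\sin^2q(r/m)\Big),\qquad q=\frac{(\xi_0-\xi_1)\cdot R}{2\sqrt m},
\]
where $r$ ranges over $[m/4,m/2)$.

Choose $j$ with $|\theta_j|=|\theta|$. The variable $(\xi_0-\xi_1)\cdot v_j(1)$ has variance $2$ and bounded $p$-th moment. Hence, with probability at least $c$, its modulus is at least $1$ and $|\xi_0-\xi_1|\le C$. On this event \eqref{markov} shows that $D=\max_{[1/4,1/2]}|q'|$ satisfies
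\[
C^{-d}|\theta|/\sqrt m\le D\le C^d|\theta|/\sqrt m\le m.
\]
It also shows that $|q'|\ge D/2$ on a subinterval of length $L=c/d^2$. Let $n=\lfloor\min(mL/3,m/D)\rfloor\ge1$. For at least $mL/3$ indices $r$, both $r/m$ and $(r+n)/m$ lie in this subinterval, and then
\[
nD/(2m)\le|q((r+n)/m)-q(r/m)|\le1.
\]
Since $\sin^2x+\sin^2y\ge\frac12\sin^2(x-y)$, we get $\sum_r\sin^2q(r/m)\ge cmL\min(LD,1)^2\ge m^{\kappa-o(1)}$.

(ii) By (i) we may assume $|\theta|\le m^{\kappa/2}$, so $|Q|\le dm^{\kappa/2}$ on $[0,1]$. If $\varphi$ is the characteristic function of $\xi_0$, the quantity to be bounded is $\prod_r|\varphi(m^{-1/2}((\lambda,0)+Q(r/m)))|$. Choose $c_0$ so that $|\varphi(s)|\le e^{-|s|^2/4}$ for $|s|\le2c_0$. The product is then at most $e^{-\lambda^2/8}$. Under Hypothesis \ref{H2}, $|\varphi(s,0)|\le1-c$ for $|s|\ge c_0$. As $\varphi$ is Lipschitz, the product is at most $e^{-cm}$ for $|\lambda|\ge c_0\sqrt m$.
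\end{proof}

Esseen's inequality \cite{Es} states that a random vector $Z\in\R^n$ satisfies
\[
\sup_s\PP(|Z-s|\le h)\le C_nh^n\int_{|\theta|\le1/h}|\E e^{i\theta\cdot Z}|\,d\theta.
\]
With the bounds on $\varphi$ just used, it gives, for any set $\mathcal A$ of at least $m/3$ indices,
\begin{equation}\label{conc}
\sup_s\PP\Big(\Big|m^{-1/2}\sum_{r\in\mathcal A}x_r-s\Big|\le h\Big)\le Ch\qquad\text{for }h\ge m^{-1/2}.
\end{equation}
Under Hypothesis \ref{H2} this holds for $h\ge m^{-2}$.

Let $V\in\R^d$ be independent of the $\xi_r$, with i.i.d.\ coordinates having a Schwartz density whose Fourier transform is supported in $[-1,1]$. Put $\tilde Y=Y+m^{-4/3}V$.

\begin{lemma}\label{smooth}
For every bounded Borel function $\Theta$ on $\R\times\R^d$,
\[
|\E\Theta(U,\tilde Y)-\E(\Theta*K)(U,\tilde Y)|\le Cm^{-3}\|\Theta\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $f_U$ be the conditional density of $\tilde Y$ given $U$. The Fourier transform of $f_U-f_U*K$ is supported in $m^\kappa\le|\theta|\le m^{4/3}$ and bounded by $|\E[e^{i\theta\cdot Y}\mid U]|$. By Fourier inversion and Lemma \ref{char},
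\[
\E\int_{|z|\le m^3}|f_U-f_U*K|\,dz\le m^{Cd}\exp(-m^{\kappa/2})=O(m^{-\infty}).
\]
The mean of the integral over $|z|>m^3$ is $O(m^{-3})$, by Chebyshev's inequality for $Y$ and the rapid decay of the kernels.
\end{proof}

\subsection{Shifts of the Gaussian process}
Put $\Gamma_n(h)=\E\Phi(T_n(G+h))$.

\begin{lemma}\label{gauss}
For $i=0,1,2$, $h\in E$ and $n\ge2$,
\begin{equation}\label{trunc}
\PP\big(N(T_n(G^{[i]}+h))\ne N(G^{[i]}+h)\big)\le C^n(1+\|h\|)^2/n!.
\end{equation}
The function $\Gamma$ is $C^\infty$ on $E$, and for all $j\ge0$,
\[
\|D^j\Gamma(h)\|\le C_j(1+\|h\|),\qquad\|D^j(\Gamma-\Gamma_n)(h)\|\le C_j^n(1+\|h\|)/\sqrt{n!}.
\]
\end{lemma}

\begin{proof}
Let $R=n+\|h\|$ and $\delta=C^nR/n!$. We may assume $\delta\le1$. Outside an event of probability $Ce^{-cn^2}$ we have $\|G^{[i]}\|\le n$. By \eqref{taylor} and Lemma \ref{stab}(i), the two counts then agree unless $T_n(G^{[i]}+h)$ belongs to the set $\mathcal U_\delta$ of Appendix \ref{appB}. Condition on all coordinates of this polynomial except $\zeta_1,\zeta_2$. Lemma \ref{stab}(ii) bounds the probability of this event by $C^nR\delta$, which proves \eqref{trunc}.

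A polynomial of degree $n$ has at most $n$ zeros, so \eqref{trunc} shows that $N(G+h)$ has all moments and that $\Gamma_n\to\Gamma$. Now write
\[
(\Gamma_{n+1}-\Gamma_n)(h)=\int\big[\Phi(f)-\Phi(T_nf)\big]\,\mathfrak g(f-T_{n+1}h)\,df,
\]
where $f$ runs over polynomials of degree at most $n+1$ and $\mathfrak g$ is the density of $T_{n+1}G$. Derivatives in $h$ fall on $\mathfrak g$. By Cauchy--Schwarz, \eqref{dens} and \eqref{trunc}, those of order $j$ are bounded by $C_j^n(1+\|h\|)/\sqrt{n!}$. This is summable in $n$, and $\Gamma_2$ has bounded derivatives.
\end{proof}

\section{Rate of convergence of number of zeros}\label{rate}

Let $\Psi=\Phi*K$ and $\Psi_0=\Psi*k_\epsilon$. We decompose $\mathcal E_m(F)=I_1+I_2+I_3$, where
\begin{align*}
I_1&=\E\Phi(X_m)-\E\Psi(U,Y),\\
I_2&=\E\Psi(U,Y)-\E\Psi_0(U,Y),\\
I_3&=\E\Psi_0(U,Y)-\E\Phi(G).
\end{align*}

\subsection{Estimation of $I_1$}

\begin{lemma}\label{LI1}
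$I_1=O(m^{-\beta-\kappa})$.
\end{lemma}

\begin{proof}
Let $\tilde X$ be the polynomial $(U,\tilde Y)$ and let $\delta=m^{-5/4}$. By \eqref{tail}, the event $\{\|X_m\|\le m^\kappa,\ |V|\le m^\kappa\}$ fails with probability $O(m^{-\beta-2\kappa})$. On this event $|\tilde Y|\le m^{2\kappa}$, and $X_m-\tilde X=t\rho$ with $\|\rho\|_{C^1(J)}\le\delta$. By Lemma \ref{stab}(i), $N(X_m)=N(\tilde X)$ there unless $\tilde X\in\mathcal U_\delta$.

Let $\Theta$ be the indicator of $\{(u,z)\in\mathcal U_\delta:|z|\le m^{2\kappa}\}$. Integrating first in $z_1,z_2$ and using Lemma \ref{stab}(ii), we get $|\Theta*K|\le m^{O(\kappa)}\delta$. Lemma \ref{smooth} now gives
\begin{equation}\label{neq}
\PP(N(X_m)\ne N(\tilde X))\le Cm^{-\beta-2\kappa}.
\end{equation}

Next we bound $N(X_m)$. Esseen's inequality in $\R^4$ and Lemma \ref{char}(i) give $\PP(\max_{1\le j\le4}|Y_j|\le1/m)\le Cm^{-4+2\kappa}$. Also $\PP(\|X_m\|>m^2)\le Cm^{-4}$. Outside these two events, Cauchy's estimates provide a point of the unit disc where $|X_m|\ge c/m$, while $|X_m|\le Cm^2$ on any fixed disc. Jensen's formula then gives $N(X_m)\le C\log m$. Since always $N(X_m)\le Cm$ and $N(\tilde X)\le d$, \eqref{neq} implies
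\[
\E|\Phi(X_m)-\Phi(\tilde X)|=O(m^{-\beta-\kappa}).
\]
Finally, $\E\Phi(\tilde X)=\E\Psi(U,\tilde Y)+O(dm^{-3})$ by Lemma \ref{smooth}, and $|\Psi(U,\tilde Y)-\Psi(U,Y)|\le m^{O(\kappa)-4/3}|V|$.
\end{proof}

\subsection{Estimation of $I_3$}

\begin{lemma}\label{LI3}
$I_3=O(m^{-\beta})$. For $p=4$ and a fixed law, $I_3=\Lambda(F)/m+o(1/m)$.
\end{lemma}

\begin{proof}
Regard $\Psi_0$ as a function on $E$ by composing it with $T_d$. It is even, and $\|D^j\Psi_0\|\le m^{j\kappa+o(1)}$. By \eqref{repro} and Lemma \ref{gauss},
\begin{equation}\label{gG}
\E D^j\Psi_0(G+h)=D^j\Gamma(h)+(1+\|h\|)\,O(m^{-\infty}).
\end{equation}

\textbf{Step 1: Gaussian coefficients.} Let $X_m^\gamma$ be \eqref{pol} with coefficients $\gamma_r$. By the trapezoidal rule, for $j,l\le d$, the covariance of $(\zeta_j,\zeta_l)$ under $X_m^\gamma$ exceeds that under $G$ by
\[
\frac{(v_j\cdot v_l)(0)-(v_j\cdot v_l)(1)}{2m}+O(d^2/m^2).
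\]
Differentiate along $\sqrt\lambda X_m^\gamma+\sqrt{1-\lambda}\,G$ and integrate by parts. This shows that replacing $G$ by any point of this path changes the left side of \eqref{gG} by at most $m^{-1+O(\kappa)}$, for $j\le6$. Inserting this bound for $j=2$ in the same interpolation for $\Psi_0$, we obtain
\begin{equation}\label{st1}
\E\Psi_0(X_m^\gamma)=\Gamma(0)+\frac{\mathcal D(0)-\mathcal D(1)}{4m}\,\Gamma(0)+O(m^{-2+O(\kappa)}).
\end{equation}

\textbf{Step 2: hybrid sums.} Call $W$ a hybrid sum if it has the form \eqref{pol}, with $r$-th coefficient $\xi_r$ or $\gamma_r$, except that at most two coefficients may be $0$. Replace the coefficients by Gaussian ones, one at a time. The first two moments match, so each replacement costs $m^{O(\kappa)}m^{-\min(p,3)/2}$. Restoring a missing term costs $m^{-1+O(\kappa)}$. With Step 1, $\psi(h)=\E\Psi_0(W+h)$ therefore satisfies
\begin{equation}\label{hyb}
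\|D^j\psi(h)-D^j\Gamma(h)\|\le m^{-\min(\beta,1/2)+O(\kappa)}(1+\|h\|),\qquad j\le6.
\end{equation}
In particular $\|D^j\psi(h)\|\le C(1+\|h\|)$. For $2\le n\le4$, the difference between $\psi(h)$ and its Taylor polynomial of degree $n$ at $0$ is thus at most $C\min(\|h\|^n,\|h\|^{n+1})$. Indeed, for $\|h\|\ge1$ it suffices to bound each term separately.

\textbf{Step 3: the expansion.} Let $\psi_r$ correspond to the hybrid sum with $\xi$'s before the index $r$, zero at $r$, and $\gamma$'s after $r$. Then
\[
\E\Psi_0(X_m)-\E\Psi_0(X_m^\gamma)=\sum_r\E\big[\psi_r(m^{-1/2}\xi_0\cdot e_{r/m})-\psi_r(m^{-1/2}\gamma_0\cdot e_{r/m})\big].
\]
If $p\le3$, Step 2 with $n=2$ bounds this by $Cm^{-\beta}$. If $p>3$, the choice $n=3$ gives
\begin{equation}\label{third}
\frac1{6m^{3/2}}\sum_r\mathcal K_3(r/m)\psi_r(0)+O(m^{-\beta}).
\end{equation}
Apply the replacement once more, to the odd function $\mathcal K_3(r/m)\Psi_0$. Its mean vanishes when all coefficients are Gaussian. Hence, for suitable hybrid sums $W_{r,r'}$,
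\[
\mathcal K_3(r/m)\psi_r(0)=\frac1{6m^{3/2}}\sum_{r'<r}\E\big[\mathcal K_3(r'/m)\mathcal K_3(r/m)\Psi_0(W_{r,r'})\big]+O(m^{-\beta+O(\kappa)}).
\]
We have $\beta>1/2$, and $s\mapsto e_s$ is Lipschitz with values in $E^2$. By \eqref{hyb}, the first term of \eqref{third} is therefore
\[
\frac1{72m}\Big(\int_0^1\mathcal K_3(s)\,ds\Big)^2\Gamma(0)+o(1/m),
\]
uniformly in the law. With \eqref{st1}, this proves $I_3=O(m^{-\beta})$.

For $p=4$ take $n=4$. Since $\E|\xi_0|^4\min(1,|\xi_0|/\sqrt m)\to0$, the remainder in \eqref{third} is
\[
\frac1{24m^2}\sum_r\mathcal K_4(r/m)\psi_r(0)+o(1/m)=\frac1{24m}\int_0^1\mathcal K_4(s)\Gamma(0)\,ds+o(1/m).\qedhere
\]
\end{proof}

\subsection{Estimation of $I_2$ in the regular case}
Put $\eta=2/(c_0\sqrt m)$, or $\eta=m^{-2}$ when Hypothesis \ref{H2} is used. Let
\[
\varrho=\eta m^{5\kappa},\qquad\Omega_1=\{|U|\le\varrho,\ |Y|\le m^{2\kappa}\}.
\]
We first localize $I_2$. This step is valid for every $J$.

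\begin{lemma}\label{loc}
$I_2=\E\big[(\Psi-\Psi*k_\eta)(U,Y)\1_{\Omega_1}\big]+O(m^{-\beta-\kappa})$.
\end{lemma}

\begin{proof}
The Fourier transform of $(k_\eta-k_\epsilon)\otimes K$ is supported in $m^\kappa\le|\lambda|\le2/\eta$, $|\theta|\le2m^\kappa$. The proof of Lemma \ref{smooth}, now in dimension $d+1$ and with Lemma \ref{char}(ii), gives $\E(\Psi*k_\eta-\Psi_0)(U,Y)=O(dm^{-3})$.

The event $|Y|>m^{2\kappa}$ contributes $O(m^{-\beta-\kappa})$, by \eqref{tail} and $|\Psi|\le m^{o(1)}$. Assume $|z|\le m^{2\kappa}$. Since $N(\lambda f)=N(f)$ for $\lambda>0$,
\[
\Psi(\lambda u,z)=\lambda^d\int\Phi(u,z')K(\lambda z'-z)\,dz'.
\]
Differentiating $j\ge1$ times at $\lambda=1$, we find
\[
|u^j\partial_u^j\Psi(u,z)|\le m^{o(1)}(1+|z|/\epsilon)^j\le C_jm^{4\kappa j}.
\]
Taylor's formula and the vanishing moments of $k$ then give $(\Psi-\Psi*k_\eta)(u,z)=O(m^{-\infty})$ for $|u|\ge\varrho$.
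\end{proof}

To describe $\Psi$ near $u=0$, let $|z|\le m^{2\kappa}$. Cut off $K$ smoothly to the unit cube, at a cost $O(m^{-\infty})$. Apply Lemma \ref{sing} to the integral over the first four coordinates, with $R=Cm^{2\kappa}$, and then integrate over the others. For $|u|\le1/2$ we obtain, up to $O(m^{-\infty})$,
\begin{align}
\Psi(u,z)&=\alpha(z)+\alpha'(z)u+O(m^{O(\kappa)}u^2)&&\text{if }0\notin J,\label{expreg}\\
\Psi(u,z)&=\alpha(z)+\sum_{i=1}^4\alpha_i(z)\phi_i(u)+O\big(m^{O(\kappa)}|u|\log(1/|u|)\big)&&\text{if }0\in J.\label{expsing}
\end{align}
Here $|\alpha|+|\alpha'|\le m^{O(\kappa)}$ and $\alpha_i=\mathfrak a_i*K$, with $\phi_i$ and $\mathfrak a_i$ as in \eqref{phi} and \eqref{ai}. In $\mathfrak a_3,\mathfrak a_4$ we replace $(g''(0)/2)_\pm$ by its minimum with $m^{3\kappa}$, which does not affect \eqref{expsing}. Then the $\alpha_i$ and their derivatives up to order three are bounded by $m^{O(\kappa)}$ on all of $\R^d$. Moreover $|\alpha_1|+|\alpha_2|\le m^{o(1)}$.

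\begin{lemma}\label{LI2r}
If $0\notin J$, or if Hypothesis \ref{H2} holds, then $I_2=O(m^{-\beta-\kappa})$.
\end{lemma}

\begin{proof}
By \eqref{conc}, $\PP(\Omega_1)\le C\varrho$. Under Hypothesis \ref{H2} we have $\varrho=m^{-2+5\kappa}$, and Lemma \ref{loc} concludes. If $0\notin J$, use \eqref{expreg} and the fact that $k_\eta$ reproduces affine functions. The expectation in Lemma \ref{loc} is then at most $m^{O(\kappa)}\varrho^3\le m^{-3/2+O(\kappa)}$.
\end{proof}

\subsection{Estimation of $I_2$ in the singular case}
Now let $0\in J$ and $\eta=2/(c_0\sqrt m)$. Put
\[
H_i=\phi_i-\phi_i*k_\eta,\qquad\bar\alpha_i(s)=\E[\alpha_i(Y_G)\mid B_1=s],\quad s=(s^1,s^2)\in\R^2.
\]
Each $\phi_i$ is homogeneous and smooth away from $0$. By scaling and the vanishing moments of $k$, for every $n$,
\begin{equation}\label{Hi}
|H_1(u)|+|H_2(u)|+m^{1/4}\big(|H_3(u)|+|H_4(u)|\big)\le C_n(1+\sqrt m|u|)^{-n}.
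\end{equation}

\begin{lemma}\label{LI2s}
Let $0\in J$. Then $I_2=O(m^{-\min(\beta,\nu(J))})$. For $p\ge3$,
\begin{equation}\label{I2main}
I_2=\sum_{i=1}^4\E\big[H_i(U)\bar\alpha_i(S)\big]+O\big(m^{2/p-3/2+O(\kappa)}+m^{-\beta-\kappa}\big).
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{expsing} in Lemma \ref{loc}. The remainder contributes at most $m^{O(\kappa)}\varrho\,\PP(\Omega_1)\le m^{-1+O(\kappa)}$. The indicator of $\Omega_1$ can then be removed, by \eqref{Hi}, \eqref{tail} and the bound $|H_i\alpha_i|\le m^{o(1)}$. Thus
\[
I_2=\sum_i\E[H_i(U)\alpha_i(Y)]+O(m^{-1+O(\kappa)}+m^{-\beta-\kappa}).
\]
By \eqref{conc} and \eqref{Hi}, the sum is at most $m^{-1/2+O(\kappa)}$ in modulus. This suffices when $p<3$. For $p\ge3$, Lemma \ref{cond} gives \eqref{I2main}, and $2/p-3/2\le-5/6<-3/4$.

It remains to bound $\bar\alpha_i$. Let $\mathfrak g_s$ be the density of $Y_G$ given $B_1=s$. By \eqref{repro},
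\begin{equation}\label{abar}
\bar\alpha_i(s)=\int\mathfrak a_i(z)\mathfrak g_s(z)\,dz+O(m^{-\infty}).
\end{equation}
For $i=3,4$ we used that the $L^1$ norm of a function on $\{z_1=0\}$ is at most the $L^1$ norm of its derivative in $z_1$. Given $B_1=s$, the variables $G'(0)$ and $G''(0)$ are independent. The first has a fixed positive variance, and the second has a fixed variance and mean proportional to $s^1$. Since $|\Delta_i|\le2$, \eqref{abar} gives $|\bar\alpha_i(s)|\le C(1+|s^1|)$. Also $\bar\alpha_1=\bar\alpha_2=0$ if $\omega=0$. By \eqref{conc} and \eqref{Hi}, the sum in \eqref{I2main} is $O(\omega m^{-1/2}+m^{-3/4})$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{proofs}

Theorem \ref{T1} follows by adding the bounds of Lemmas \ref{LI1}, \ref{LI3}, \ref{LI2r} and \ref{LI2s}. In the setting of Theorem \ref{T2}, $I_1+I_2=O(m^{-1-\kappa})$, and Lemma \ref{LI3} gives the result.

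In the setting of Theorem \ref{T3}, $I_1+I_3=O(1/m)$, and the error in \eqref{I2main} is $m^{-1+O(\kappa)}$. The derivatives of $\bar\alpha_i$ up to order three are bounded by $m^{O(\kappa)}$. Since $\E|UH_i(U)|\le C/m$, we may replace $\bar\alpha_i(S)$ by $\bar\alpha_i(0,S^2)$. The variable $S^2$ is independent of $U$. Lindeberg's replacement turns it into a standard Gaussian at a cost $m^{-1/2+O(\kappa)}\E|H_i(U)|$. Hence
\[
\mathcal E_m(F)=\sum_{i=1}^4a_i\,\E H_i(U)+O(m^{-1+O(\kappa)}),\qquad a_i=\E[\alpha_i(Y_G)\mid G(0)=0].
\]
As in \eqref{abar}, $a_i$ is the integral of $\mathfrak a_i$ against the conditional density of $Y_G$, up to $O(m^{-\infty})$. The Taylor truncation is removed by \eqref{trunc}, and the truncation at $m^{3\kappa}$ by Gaussian tails. The conditional density of $G'(0)$ at $0$ is $\sqrt{3/(2\pi^3)}$. Using the symmetry $G\mapsto-G$, we get, up to $O(m^{-\infty})$,
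\[
a_1=\omega A_1(F),\qquad a_2=0,\qquad a_3=a_4=-(2-\omega)A_2(F).
\]
Clearly $\E H_1(U)=\PP(U=0)$. For the last two terms we use
\begin{equation}\label{root}
|u|^{1/2}=\frac1{\sqrt{2\pi}}\int_0^\infty(1-\cos\lambda u)\lambda^{-3/2}\,d\lambda.
\end{equation}
Convolution with $k_\eta$ multiplies $\cos\lambda u$ by $\hat k(\eta\lambda)$. For $|\lambda|\le c_0\sqrt m$, after decreasing $c_0$ if necessary,
\[
\log\E e^{i\lambda U}=-\frac{\lambda^2}2-\frac{i\lambda^3\E x_0^3}{6\sqrt m}+O\Big(\frac{\lambda^4}m\Big),\quad\text{so}\quad|\E\cos\lambda U-e^{-\lambda^2/2}|\le\frac Cm\lambda^4e^{-\lambda^2/8}.
\]
Therefore $\E(H_3+H_4)(U)=\E|U|^{1/2}-\E|G(0)|^{1/2}+O(1/m)$. Since $\kappa$ is arbitrarily small, Theorem \ref{T3} follows. \qed

\section{Proof of Theorem \ref{T4}}\label{lower}

(i) We use the test functions $F_L(n)=\min(n,L)$, $n\geq 0$, for which $d_{FM}(m)\ge|\mathcal E_m(F_L)|/L$. By dominated convergence, $A_1(F_L)$ and $A_2(F_L)$ are positive for large $L$. Fix such an $L$.

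We have $\E\cos\lambda U=\cos^m(\lambda/\sqrt m)$. In \eqref{root}, the range $\lambda\le\pi\sqrt m/2$ contributes $O(1/m)$ to the difference with the Gaussian case. The peak at $\lambda=\pi j\sqrt m$, $j\ge1$, has integral $(-1)^{jm}\sqrt{2\pi}\,(1+o(1))$. So, for even $m$,
\[
\E|U|^{1/2}-\E|G(0)|^{1/2}\sim-m^{-3/4}\sum_{j\ge1}(\pi j)^{-3/2},\qquad\PP(U=0)\sim\sqrt{\frac2{\pi m}}.
\]
Theorem \ref{T3} proves the claim when $0\in J$.

Let $0\notin J$. For $F=\mathrm{id}$, Rice's formula \cite{AW} gives, with $q=\sqrt3\,h'/\pi$,
\begin{align*}
\Gamma(h)&=\int_J\frac{e^{-h(t)^2/2}}{\sqrt{2\pi}}\,\E|G'(t)+h'(t)|\,dt\\
&=\frac1{\sqrt3}\int_J\Big(1+\frac{q^2-h^2}2+\frac{h^4}8-\frac{h^2q^2}4-\frac{q^4}{24}\Big)dt+O(\|h\|^6).
\end{align*}
Thus $\mathcal D(s)\Gamma(0)=|J|(3s^2-1)/\sqrt3$. A uniform sign has third cumulant $0$ and fourth cumulant $-2$. So $\mathcal K_3=0$ and, with $w=\cos^2(\pi st)\sin^2(\pi st)\le1/4$,
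\[
\frac{\mathcal K_4(s)\Gamma(0)}{24}=\frac1{\sqrt3}\int_J\Big(\frac{3s^4-1}4(1-2w)+3s^2w\Big)dt\le\frac{|J|}{\sqrt3}\cdot\frac34(s^4+s^2).
\]
It follows that $\Lambda(\mathrm{id})\le\frac{|J|}{\sqrt3}(-\frac34+\frac25)<0$. The functions $F_L$ and $\mathrm{id}$ have the same $\Gamma_L$, so Lemma \ref{gauss} gives $\Lambda(F_L)\to\Lambda(\mathrm{id})$. Theorem \ref{T2} concludes.

(ii) Take $\xi_r=\sigma_r\gamma_r$ with i.i.d.\ $\sigma_r>0$ independent of the $\gamma_r$. Let $\sigma_r^2=m$ with probability $m^{-p/2}$. Otherwise let $\sigma_r^2$ equal the constant, tending to $1$, that makes $\E\sigma_r^2=1$. Hypothesis \ref{H1} holds with $M$ independent of $m$.

Let $\mathcal N$ be the number of $r<m$ with $\sigma_r^2=m$. Then $\PP(\mathcal N=1)\sim m^{-\beta}$ and $\PP(\mathcal N\ge2)=O(m^{-2\beta})$. Given $\mathcal N=0$, the polynomial is a multiple of $X_m^\gamma$. By Theorem \ref{T1}, its number of zeros is within $O(1/m)$ of $N(G)$ in total variation.

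Given $\mathcal N=1$, the polynomial converges in law in $C^1(J)$ to $G^*=G+\gamma_0\cdot e_s$, with $s$ independent and uniform on $[0,1]$. Almost surely the zeros of $G^*$ are simple and avoid $a,b$, by Bulinskaya's lemma \cite{AW}. So the numbers of zeros converge in law too. By Rice's formula and strict concavity,
\[
\E N(G^*)=|J|\int_0^1\sqrt{(1/3+s^2)/2}\,ds<|J|/\sqrt3=\E N(G).
\]
Hence $c'=\PP(N(G^*)=n)-\PP(N(G)=n)\ne0$ for some $n$. For this $n$,
\[
\PP(N(X_m)=n)-\PP(N(G)=n)=(c'+o(1))m^{-\beta}+O(1/m).
\]
As $\beta<1$, the proof is complete. \qed

\appendix
\section{A conditional central limit theorem}\label{appA}

\begin{lemma}\label{cond}
Let $p\ge3$ and $|H(u)|\le(1+\sqrt m|u|)^{-2}$. Let $\alpha:\R^d\to\R$ be $C^3$, with partial derivatives of orders $1,2,3$ bounded by $L$. Put $\bar\alpha(s)=\E[\alpha(Y_G)\mid B_1=s]$. Then
\[
\big|\E\big[H(U)(\alpha(Y)-\bar\alpha(S))\big]\big|\le L\,m^{2/p-3/2+o(1)}.
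\]
\end{lemma}

\begin{proof}
Write $v=(v_1,\dots,v_d)$, $\bar v=\int_0^1v$ and $\bar v^m=\frac1m\sum_rv(r/m)$. Given $B_1=s$, the vector $Y_G$ has the law of $s\cdot\bar v+Z$, where $Z=\int_0^1(v-\bar v)\cdot dB$. We take $Z$ independent of the $\xi_r$ and call $\Sigma$ its covariance. Replacing $\bar v$ by $\bar v^m$ in $\bar\alpha(S)$ costs $O(Ld^2/m)$. On the other hand $Y=S\cdot\bar v^m+Y^\circ$, where
\[
Y^\circ=\frac1{2m}\sum_{r,r'}D_{rr'},\qquad D_{rr'}=m^{-1/2}(\xi_r-\xi_{r'})\cdot\big(v(r/m)-v(r'/m)\big).
\]
Put $\Xi=S\cdot\bar v^m+\sqrt\lambda\,Y^\circ+\sqrt{1-\lambda}\,Z$ for $0<\lambda<1$. Exchanging $\xi_r$ and $\xi_{r'}$ fixes $S$ and maps $(Y^\circ,D_{rr'})$ to $(Y^\circ-D_{rr'},-D_{rr'})$. Therefore
\[
\E\big[H(U)\nabla\alpha(\Xi)\cdot D_{rr'}\big]=\tfrac12\E\big[H(U)\big(\nabla\alpha(\Xi)-\nabla\alpha(\Xi-\sqrt\lambda D_{rr'})\big)\cdot D_{rr'}\big].
\]
Let $\hat\Sigma=\frac1{4m}\sum_{r,r'}D_{rr'}^{\otimes2}$. Taylor's formula and Gaussian integration by parts give
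\[
\frac d{d\lambda}\E[H(U)\alpha(\Xi)]=\tfrac12\E\big[H(U)\langle\nabla^2\alpha(\Xi),\hat\Sigma-\Sigma\rangle\big]+O\Big(\frac{Ld^3}m\sum_{r,r'}\E|H(U)||D_{rr'}|^3\Big).
\]
By \eqref{conc}, the conditional mean of $|H(U)|$ given at most $2m/3$ of the $\xi_r$ is $O(m^{-1/2})$. So the last term is $O(Ld^3/m)$.

The entries of $\E\hat\Sigma-\Sigma$ are $O(d/m)$. Each entry of $\hat\Sigma-\E\hat\Sigma$ has the form
\[
\frac1m\sum_r\big(\xi_r^TA_r\xi_r-\operatorname{tr}A_r\big)+\frac1{m^2}\sum_{r\ne r'}\xi_r^TA_{rr'}\xi_{r'},
\]
with bounded deterministic matrices. The second sum has $L^2$ norm $O(1/m)$. Split the first into two halves. The von Bahr--Esseen inequality \cite{BE} states that $\E|\sum\eta_i|^q\le2\sum\E|\eta_i|^q$ for independent centered $\eta_i$ and $1\le q\le2$. With $q=p/2$, each half has $L^1$ norm $O(m^{2/p-1})$. Conditioning on its variables gains a factor $m^{-1/2}$ from $H(U)$. Integrating over $\lambda$ finishes the proof.
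\end{proof}

\section{Perturbations of the counting function}\label{appB}

Let $\mathcal U_\delta$ be the set of smooth functions $f$ for which, with $q=f/t$, at least one of the following holds:
\begin{enumerate}
\item $|q(\tau)|\le\delta$ and $|q'(\tau)|\le\delta$ for some $\tau\in J\setminus\{0\}$;
\item $|q(\tau)|\le\delta$ for some $\tau\in\{a,b\}\setminus\{0\}$;
\item $|f'(0)|\le\delta$.
\end{enumerate}

\begin{lemma}\label{stab}
\textup{(i)} If $f\notin\mathcal U_\delta$ and $\|\rho\|_{C^1(J)}\le\delta$, then $N(f+t\rho)=N(f)$.

\textup{(ii)} Let $\delta\le1\le R$ and $\|f-f(0)\|_{C^3(J_0)}\le R$. The set of $(c_1,c_2)$ with $|c_2|\le R$ and $f+c_1t+c_2t^2\in\mathcal U_\delta$ has area at most $CR\delta$, whatever the value of $f(0)$.
\end{lemma}

\begin{proof}
(i) For $0\le s\le1$, the zeros of $f+st\rho$ in $J$ are simple, and none lies at a nonzero endpoint. The value at $0$ does not depend on $s$. So the number of zeros is locally constant in $s$.

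(ii) Conditions (2) and (3) confine $c_1$ to intervals of length $2\delta$. Write $q=f/t=u/t+q_0$, with $u=f(0)$ and $\|q_0\|_{C^2(J_0)}\le CR$. Condition (1) for $f+c_1t+c_2t^2$ forces $|u|/\tau^2\le CR$. It also places $(c_1,c_2)$ within $C\delta$ of the point $(\tau q'(\tau)-q(\tau),-q'(\tau))$. These points form at most two arcs, of total length at most
\[
C\int_{J\cap\{\tau^2\ge|u|/(CR)\}}\big(|u|\,|\tau|^{-3}+R\big)\,d\tau\le CR.
\]
Their $C\delta$-neighborhood has area $O(R\delta)$.
\end{proof}

We finally describe the effect of adding a constant. Put
\begin{equation}\label{phi}
\phi_1=\1_{\{0\}},\qquad\phi_2=\sgn,\qquad\phi_3(u)=u_+^{1/2},\qquad\phi_4(u)=u_-^{1/2}.
\end{equation}
For polynomials $g$ with $g(0)=0$, define
\begin{equation}\label{ai}
\begin{gathered}
\mathfrak a_1(g)=\tfrac\omega2\Delta_1(g/t),\qquad\mathfrak a_2(g)=\tfrac12(\1_{b=0}-\1_{a=0})\sgn(g'(0))\,\Delta_1(g/t),\\
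\mathfrak a_{3,4}(g)=-2(2-\omega)\,(g''(0)/2)_\pm^{1/2}\,\Delta_2(g/t^2)\,\delta_0(g'(0)).
\end{gathered}
\end{equation}
The Dirac mass $\delta_0$ restricts integration to the hyperplane $g'(0)=0$.

\begin{lemma}\label{sing}
Let $R\ge2$ and let $f$ be a polynomial divisible by $t^5$, with $\|f\|_{C^6(J_0)}\le R$. Let $w$ be supported in $[-R,R]^4$, with $\|w\|_{C^1}\le1$. Put
\[
g=f+c_1t+\dots+c_4t^4,\qquad\psi(u)=\int_{\R^4}\Phi(u+g)w(c)\,dc.
\]
There is an absolute constant $A$ such that the following hold.

\textup{(i)} If $0\notin J$, then $\psi$ is $C^1$, and $\psi'$ is bounded by $CR^A$ and $CR^A$-Lipschitz.

\textup{(ii)} If $0\in J$, then for $|u|\le1/2$,
\[
\psi(u)=\frac{\psi(0+)+\psi(0-)}2+\sum_{i=1}^4\phi_i(u)\int\mathfrak a_i(g)w(c)\,dc+O\big(R^A|u|\log(1/|u|)\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the jumps.} Fix $c_2,c_3,c_4$. By Sard's lemma, for almost every $c_1$ the critical points of $g$ in $J$ are nondegenerate and differ from $0,a,b$. If $\tau$ is such a point, or one of $0,a,b$, the derivative of the value $g(\tau)$ with respect to $c_1$ is $\tau$. So, for almost every $c_1$, the values at distinct points of this kind are distinct. Then $u\mapsto\Phi(u+g)$ is a step function, with the following jumps at $u=-g(\tau)$.
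\begin{itemize}
\item At a critical point, write $u+g=(t-\tau)^2\tilde g$. The jump is $-\sgn(\tilde g(\tau))\Delta_2(\tilde g)$.
\item At an endpoint, write $u+g=(t-\tau)\tilde g$. The jump is $\mp\sgn(\tilde g(\tau))\Delta_1(\tilde g)$, with the upper sign for $\tau=a$.
\end{itemize}
A fixed $u\ne0$ is a jump point only for a null set of $c$. A jump at $u=0$ occurs only if $0$ is an endpoint. In that case $\Phi(g)=F(N(g/t)+1)$, and the one-sided limits are $F(N(g/t))$ and $F(N(g/t)+1)$ in some order. This gives the terms $i=1,2$.

\textbf{Step 2: the derivative.} Let $f_\tau(t)=t\,f[0,\tau,\tau,t]$, where brackets denote divided differences. By Newton's formula, $f-(t-\tau)^2f_\tau$ has degree at most two. The pairs $(\tau,c)$ with $g'(\tau)=0$ are thus parametrized by $(\tau,v,\tilde c_1,\tilde c_2)$ through
\[
u+g=(t-\tau)^2\tilde g,\qquad\tilde g=v+\tilde c_1t+\tilde c_2t^2+f_\tau,\qquad u=\tau^2v.
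\]
For fixed $\tau$, the map $(v,\tilde c_1,\tilde c_2)\mapsto(c_2,c_3,c_4)$ is affine and triangular, with determinant $1$. For fixed $c_2,c_3,c_4$, we have $|dc_1/d\tau|=|g''(\tau)|=2|\tilde g(\tau)|$. By the area formula, the jumps at critical points integrate to an absolutely continuous function of $u$, with derivative
\begin{equation}\label{W}
-\int_J\tau^{-2}W(\tau,u/\tau^2)\,d\tau,\qquad W(\tau,v)=\int2\tilde g(\tau)\Delta_2(\tilde g)w(c)\,d\tilde c_1d\tilde c_2.
\end{equation}
For an endpoint $\tau\ne0$, write instead $\tilde g=v+\tilde c_1t+\tilde c_2t^2+\tilde c_3t^3+t\,f[0,\tau,t]$, so that $u=-\tau v$. The change of variables $(v,\tilde c)\mapsto c$ has determinant $1$. The contribution to $\psi'(u)$ is
\[
\mp|\tau|^{-1}W_\tau(-u/\tau),\qquad W_\tau(v)=\int\sgn(\tilde g(\tau))\Delta_1(\tilde g)w(c)\,d\tilde c.
\]

\textbf{Step 3: regularity.} On the support of $w$ we have $|v|+|\tilde c|\le CR$. So $W$ and $W_\tau$ vanish for $|v|>CR$ and are $O(R^A)$.

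Moving $\tau$ to $\tau'$ in $W$ changes $\tilde g$ by $t\rho$, with $\|\rho\|_{C^1}\le CR|\tau-\tau'|$. By Lemma \ref{stab}, $\Delta_2(\tilde g)$ changes only on a set of $(\tilde c_1,\tilde c_2)$ of area $CR^2|\tau-\tau'|$. The other factors are Lipschitz. Hence $W$ is $CR^A$-Lipschitz in $\tau$, uniformly in $v$.

If $0\notin J$, a change of $v$ is also a perturbation $t\rho$, since $1/t$ is smooth on $J$. The same argument shows that $W$ and $W_\tau$ are $CR^A$-Lipschitz in $v$. Here the sign of $\tilde g$ at an endpoint is controlled by condition (2). This proves (i).

\textbf{Step 4: the cusp.} Let $0\in J$ and $0<|u|\le1/2$. The integrand in \eqref{W} vanishes unless $\tau^2\ge|u|/(CR)$. Replacing $W(\tau,\cdot)$ by $W(0,\cdot)$ therefore costs $O(R^A\log(1/|u|))$, after enlarging $A$. Extending $J$ to a half-line if $\omega=1$, or to the line if $\omega=0$, costs $O(R^A)$. Nonzero endpoints also contribute $O(R^A)$. The substitution $v=u/\tau^2$ now gives
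\[
\psi'(u)=-\frac{2-\omega}{2|u|^{1/2}}\int_{uv>0}|v|^{-1/2}W(0,v)\,dv+O\big(R^A\log(1/|u|)\big).
\]
At $\tau=0$ we have $c=(0,v,\tilde c_1,\tilde c_2)$, $\tilde g=g/t^2$ and $\tilde g(0)=v=g''(0)/2$. Integrating from $0$ to $u$ yields the terms $i=3,4$.
\end{proof}

\end{document}
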